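\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Calabi--Yau threefolds of every degree up to 126]{Gluings of Fano
threefolds and Calabi--Yau threefolds of every degree up to 126}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We glue blow-ups of Fano threefolds and of $\PP^1$-bundles along K3 surfaces
of Picard rank between $2$ and $5$, and smooth the result. In this way we show
that every positive integer $d\leq126$ is the degree of a Calabi--Yau threefold
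with Picard group of rank $1$. The construction uses no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}
By a Calabi--Yau threefold we mean a smooth complex projective threefold $Y$
with $K_Y=0$ and $h^1(\cO_Y)=h^2(\cO_Y)=0$. If $\Pic Y$ has rank $1$, the
\emph{degree} of $Y$ is $H^3$, where $H$ is the ample generator modulo torsion.

G.~Kapustka \cite{K} constructed new threefolds of this kind in degrees $19$,
$20$ and $24$, by contracting projected del Pezzo surfaces and smoothing. He
also tabulated the examples then known or conjectured. His table omits $61$ of
the degrees up to $126$, the first being $11$, $23$, $26$ and $27$. Its entries
of degree above $57$, the largest of which is $648$, all come from the computer
search of Batyrev and Kreuzer \cite{BK}. Further families appear in
\cite{MK,Kan,IIM,P}, but we know of no earlier result that closes the gaps in a
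long range of degrees. Our aim is to prove one.

\begin{thm}\label{main}
For every integer $1\leq d\leq126$, and for $d=192$, $296$, $436$, $624$, there
exists a Calabi--Yau threefold of degree $d$ with Picard group of rank $1$. If
$d\in\{7,10,11\}$ or $d\geq16$, it can be chosen simply connected, with Picard
group $\ZZ$.
\end{thm}

The degrees excluded from the second sentence are classical (see the table in
\cite{K}). Weighted complete intersections give $1,\dots,6,8,9,12$, Pfaffian
threefolds in $\PP^6$ give $13$ and $14$ \cite{To,R}, and a complete
intersection in $G(2,5)$ gives $15$. We construct all the others.

The method is as follows. We take a K3 surface $S$ which is an anticanonical
divisor in two threefolds, typically two Fano threefolds that induce
non-proportional polarizations on $S$. We blow up curves of $S$ until the two
threefolds carry ample divisors with the same restriction to $S$. After one more
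blow-up their union along $S$ can be smoothed. The main difficulty is that a
$(-2)$-curve on $S$ may spoil the ampleness, or force a curve that we want to
blow up to be reducible. Lemma \ref{step} rules this out by inequalities between
determinants. Each example is then given by a Gram matrix of size at most $5$.
Table \ref{sample} shows some of the resulting threefolds, all in degrees absent
from \cite{K}. Throughout, $\chi$ is the topological Euler characteristic.

\begin{table}[h]
\caption{}\label{sample}
\small
\begin{tabular}{|c|*{10}{c|}}\hline
$H^3$&11&23&26&27&31&51&70&122&126&624\\\hline
$\chi$&$-92$&$-66$&$-84$&$-68$&$-72$&$-46$&$-36$&$-30$&$-36$&$-36$\\\hline
$h^0(H)$&6&9&10&10&11&15&19&29&30&120\\\hline
\end{tabular}
\end{table}

The smoothing theorem is due to Kawamata and Namikawa \cite{KN}, and such
degenerations were studied by Tyurin \cite{Ty}. The closest earlier work is that
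of Lee \cite{L}, who computed the Picard group of the smoothing and found seven
families with Picard rank $1$. Gluings that do not identify the two
polarizations were used by Hashimoto and Sano \cite{HS} to obtain non-K\"ahler
threefolds. The idea of matching two threefolds by prescribing the Picard lattice
of $S$ is taken from the theory of twisted connected sums \cite{CHNP}.

In degrees $19$, $20$ and $24$ our threefolds have $\chi=-68$, $-48$ and $-116$,
so they differ from those of \cite{K}. We do not claim that $126$ is optimal, and
we do not know whether the degree $127$ occurs. Nor do we decide whether the set
of all degrees is finite, as it is expected to be.

\section{Gluings along a K3 surface}
Fix a projective K3 surface $S$. A \emph{block} is a pair $(W,\cM)$, where $W$ is
a smooth projective rationally connected threefold containing $S$ as an
anticanonical divisor, $\Pic W\to\Pic S$ is injective, and $\cM$ is an ample
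divisor on $W$. The block has \emph{polarization} $M=\cM|_S$, \emph{normal class}
$A=S|_S$ and \emph{degree} $\cM^3$. Its \emph{lattice} is the image of $\Pic W$
in $\Pic S$.

\begin{lemm}\label{ample}
Let $L$ be an ample $\QQ$-divisor on a smooth projective threefold containing
$S$, and let $s>0$ be rational. If $(L+sS)|_S$ is ample, then so is $L+sS$.
\end{lemm}
\begin{proof}
For $s'$ slightly larger than $s$, the divisor $L+s'S$ is positive on the curves
contained in $S$. It is clearly positive on all other curves. Thus $L+sS$ is a
positive combination of the ample divisor $L$ and a nef divisor.
\end{proof}

\begin{lemm}\label{blow}
Let $(W,\cM)$ be a block with polarization $M$, normal class $A$ and lattice $N$.
Let $p\geq1$ and $A'\in\Pic S\setminus N_\QQ$. Assume that $M'=M+pA'$ is ample and
that $|A-A'|$ contains a smooth connected curve $C$. Then the blow-up
$\sigma\colon W'\to W$ of $C$, with $\cM'=\sigma^*\cM+pS$, is a block with
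polarization $M'$, normal class $A'$ and lattice $N+\ZZ A'$. Moreover,
\[
\cM'^3=\cM^3+p(M^2+M\cdot M'+M'^2),\qquad \chi(W')=\chi(W)-C^2 .
\]
\end{lemm}
\begin{proof}
Here $S\subset W'$ is the strict transform. It is anticanonical and
$\sigma$-ample, and its normal class is $A-C=A'$. So
$\sigma^*\cM+\varepsilon S$ is ample for small $\varepsilon>0$, and $\cM'$ is
ample by Lemma \ref{ample}. The first formula is the factorization of
$\cM'^3-(\sigma^*\cM)^3$. The second holds because $\chi(C)=-C^2$.
\end{proof}

\begin{lemm}\label{bundle}
Let $M,G$ be linearly independent ample classes on $S$ with $G^2=2$ and
$M\cdot G=7$. There is a block with polarization $M$, normal class $2M-G$,
lattice $\langle M,G\rangle$, degree $M^2/2+2$ and $\chi=6$.
\end{lemm}
\begin{proof}
The system $|G|$ defines a double cover $\pi\colon S\to\PP^2$. The bundle
$\pi_*\cO_S(M)$ has rank $2$ and $c_1=7-3=4$. Let $W$ be its projectivization,
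$\cM$ the tautological class and $g$ the pull-back of a line. The evaluation map
embeds $S$ in $W$ as a divisor of relative degree $2$, with $\cM|_S=M$. The class
$K_W+S$ is a multiple of $g$ and is trivial on $S$, so $S\sim-K_W=2\cM-g$. The
divisor $g+\varepsilon S$ is ample, hence so is $2\cM=g+S$ by Lemma \ref{ample}.
Finally, $M^2=\cM^2\cdot S=2\cM^3-4$.
\end{proof}

The next statement is a variant of results of \cite{L}.

\begin{prop}\label{glue}
Let $(W_i,\cM_i)$, $i=1,2$, be blocks with the same primitive polarization $M$,
with normal classes $A_i$ and lattices $N_i$. Assume that $N_1\cap N_2$ has rank
$1$ and that $|A_1+A_2|$ contains a smooth connected curve $C$. Then there is a
simply connected Calabi--Yau threefold $Y$ with $\Pic Y=\ZZ H$ and
\[
H^3=\cM_1^3+\cM_2^3,\qquad \chi(Y)=\chi(W_1)+\chi(W_2)-C^2-48 .
\]
\end{prop}
\begin{proof}
Let $\sigma\colon W_2'\to W_2$ be the blow-up of $C$, and put
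$Y_0=W_1\cup_SW_2'$. The two normal bundles of $S$ are dual, that is, $Y_0$ is
$d$-semistable. The sheaf $\omega_{Y_0}$ is trivial, and the Mayer--Vietoris
sequence gives $h^1(\cO_{Y_0})=h^2(\cO_{Y_0})=0$. For small $\varepsilon>0$ the
divisors $\cM_1-\varepsilon S$ and $\sigma^*\cM_2+\varepsilon S$ are ample and
agree on $S$, so $Y_0$ is projective.

By \cite[Thm.~4.2]{KN}, a projective $d$-semistable normal crossing threefold
with trivial dualizing sheaf, with $h^2(\cO)=0$, and whose components have
$h^1(\cO)=0$, is the central fiber of a smoothing $\mathcal Y$ over a disc with
smooth total space. Let $Y$ be a nearby fiber. Then $K_Y=0$ and
$h^1(\cO_Y)=h^2(\cO_Y)=0$. As $h^2(\cO_{Y_0})=0$, the line bundle
$(\cM_1,\sigma^*\cM_2)$ on $Y_0$ extends, after shrinking the disc, to a line
bundle $\mathcal H$ on $\mathcal Y$. We have just seen that
$\mathcal H+\varepsilon W_1$ is ample on $Y_0$. Hence $H=\mathcal H|_Y$ is ample,
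and $H^3=\cM_1^3+\cM_2^3$.

Topologically $Y=U_1\cup_TU_2$. Here $U_1$ and $U_2$ are the complements of
tubular neighborhoods of $S$ in $W_1$ and $W_2'$, and $T$ is the circle bundle
over $S$ with Euler class $A_1\neq0$. This gives $\chi(Y)$. Rationally connected
manifolds are simply connected, so each $\pi_1(U_i)$ is normally generated by a
fiber of $T$. A nontrivial fiber $\ell$ of $\sigma$ meets $S$ transversally in
one point, so this loop is trivial in $U_2$. Hence $\pi_1(Y)=1$.

With rational coefficients we have $H^1(T)=0$ and $H^2(T)=H^2(S)/A_1$, while
$H^2(U_1)=H^2(W_1)/[S]$ and $H^2(U_2)=H^2(W_2')/[S]$. So $H^2(Y)$ is the kernel
of $H^2(U_1)\oplus H^2(U_2)\to H^2(T)$. If $\rho_i$ is the rank of $N_i$, the
source of this map has dimension $\rho_1+\rho_2-1$. Its image is
$(N_1+N_2)_\QQ/A_1$, of dimension $\rho_1+\rho_2-2$. Thus
$\Pic Y=H^2(Y,\ZZ)\simeq\ZZ$.

It remains to see that $H$ is a generator. Since $M$ is primitive, so is
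$\sigma^*\cM_2$, and there is $\beta\in H_2(W_2',\ZZ)$ with
$\sigma^*\cM_2\cdot\beta=1$. The class $\beta-(S\cdot\beta)\ell$ has intersection
number $0$ with $S$, so it comes from $H_2(U_2,\ZZ)$. It gives a cycle on $Y$ on
which $H$ has degree $1$.
\end{proof}

\begin{rem}
On any block $\cM$ has no higher cohomology, by Kodaira vanishing for $\cM-S$ and
for $M$. So $h^0(H)=h^0(\cM_1)+h^0(\cM_2)-h^0(M)$. In Lemma \ref{blow} we have
$h^0(\cM')=h^0(\cM)+\sum_{j=1}^ph^0(M+jA')$, and in Lemma \ref{bundle} we have
$h^0(\cM)=h^0(M)$. Riemann--Roch then gives $c_2\cdot H=12h^0(H)-2H^3$.
\end{rem}

\section{K3 surfaces in Fano threefolds}
Put $\Lambda=\Pic S$. A \emph{root} is a class of square $-2$. For
$B,v\in\Lambda$ we write
\[
\delta_B(v)=(B\cdot v)^2-B^2v^2 .
\]
Let $N\subset\Lambda$ be a primitive sublattice containing a class of positive
square. We call $N$ \emph{isolated} in $\Lambda$ if the projection of every
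$v\in\Lambda\setminus N$ to the negative definite space $N_\QQ^\perp$ has square
less than $-2$. We allow $N=\Lambda$. If $N$ has corank $1$, the condition means
\begin{equation}\label{det}
|\det\Lambda|>2\,|\det N| .
\end{equation}
If $N$ is isolated in $N'$ and $N'$ is isolated in $\Lambda$, then $N$ is
isolated in $\Lambda$.

By a \emph{plane} we mean a primitive sublattice $N$ of signature $(1,1)$. Its
\emph{discriminant} is $\Delta=-\det N$. If $N=\langle B,B'\rangle$ is an
isolated plane and $B^2>0$, then
\begin{equation}\label{delta}
\delta_B(v)\geq\Delta\ \text{ for }v\in N\setminus\ZZ B,\qquad
\delta_B(v)>2B^2\ \text{ for }v\notin N .
\end{equation}
In particular, no root is orthogonal to $B$ if $\Delta>2B^2$.

We use two facts from \cite{SD}. A primitive nef class of square $0$ is the class
of a smooth elliptic curve. A nef class $B$ with $B^2>0$ is the class of a smooth
connected curve, unless $|B|=|kE|+\Gamma$, where $k\geq2$, $\Gamma$ is a fixed
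curve, and $E$ is an elliptic curve with $E\cdot B=1$.

\begin{lemm}\label{step}
Let $N=\langle B,B'\rangle$ be an isolated plane of discriminant $\Delta$. Assume
that $B$ is ample, $B'^2\geq-2$, $B\cdot B'>0$ and
$\Delta>2\min(B^2,B'^2)+1$. Then $|B'|$ contains a smooth connected curve. If in
addition $0<2B'^2<\Delta$, then $B'$ is ample.
\end{lemm}
\begin{proof}
The class $B'$ is effective by Riemann--Roch. Suppose that $\Gamma\not\sim B'$ is
an irreducible curve with $\Gamma\cdot B'=-y<0$. Then $\Gamma$ is a root and a
component of $B'$, so $x=\Gamma\cdot B$ satisfies $0<x<c:=B\cdot B'$. The class
$w=yB+xB'$ is orthogonal to $\Gamma$, and
\[
w^2\geq y^2B^2+2x(yc-x)>0 .
\]
Hence the projection of $\Gamma$ to $N_\QQ$ has square at most $0$, and its
projection to $N_\QQ^\perp$ has square at least $-2$. Since $N$ is isolated,
$\Gamma=uB+vB'$ for some integers $u$ and $v\neq0$.

If $B'^2=-2$, then $v^2\Delta=\delta_B(\Gamma)=x^2+2B^2<c^2+2B^2=\Delta$, which
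is absurd. If $B'^2\geq0$, then $uv<0$, and $-2=\Gamma^2=ux-vy$ forces
$-u=v=x=y=1$. But then $\Delta=\delta_B(\Gamma)=2B^2+1$ and
$\Delta=\delta_{B'}(\Gamma)=2B'^2+1$, against the assumption.

So there is no such $\Gamma$, and $B'$ is either a smooth rational curve or nef.
It is primitive, and if $B'^2>0$ then \eqref{delta} excludes a class $E$ with
$\delta_{B'}(E)=1$. This proves the first assertion. The second holds because a
nef class of positive square which is orthogonal to no root is ample.
\end{proof}

We use the following Fano threefolds $F$ with $\Pic F=\ZZ h$. Here $-K_F=rh$ and
$a=rh^3$. The threefold $Q$ is the quadric, $V_4$ and $V_5$ are the del Pezzo
threefolds of degrees $4$ and $5$, and $X_a$ has index $1$ and degree $a$.
\[
\begin{array}{c|ccccccccccc}
F&\PP^3&Q&V_4&V_5&X_6&X_{10}&X_{12}&X_{14}&X_{16}&X_{18}&X_{22}\\\hline
a&4&6&8&10&6&10&12&14&16&18&22\\
r&4&3&2&2&1&1&1&1&1&1&1\\
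\chi&4&4&0&4&-36&-16&-10&-6&-2&0&4
\end{array}
\]

\begin{lemm}\label{fano}
Fix a type in this list. Let $L$ be an ample class on $S$ with $L^2=a$ and
$\delta_L(v)>2a$ for all $v\in\Lambda\setminus\ZZ L$. Then $S$ is an
anticanonical divisor in a smooth threefold $F$ of that type, with $h|_S=L$. So
$(F,h)$ is a block with polarization $L$, normal class $rL$ and degree $a/r$.
\end{lemm}
\begin{proof}
The class $L$ is primitive, and every elliptic curve $E$ on $S$ satisfies
$(E\cdot L)^2>2a$. For $a=4,6,8$ it follows from \cite{SD} that $L$ embeds $S$ as
a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$. This gives $\PP^3$
and, by Bertini's theorem, $V_4$. For $a=6$ the quadric containing $S$ is smooth,
for otherwise its planes would cut out a moving curve $E$ of degree at most $3$,
and $\delta_L(E)\leq9$. For $X_6$ we take the double cover, branched along $S$,
of a general cubic containing $S$.

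For $a\geq10$ we use Mukai's theorem \cite{Mu} in the form given in
\cite[\S2]{GLT}. A Brill--Noether general polarized K3 surface of degree $12$,
$14$, $16$ or $18$ is a linear section of the homogeneous Mukai variety of that
degree. One of degree $22$ is a hyperplane section of a smooth $X_{22}$. One of
degree $10$ with no class $E$ such that $E^2=0$ and $E\cdot L=4$ is a quadric
section of the smooth $V_5$. The Noether--Lefschetz divisors on which
Brill--Noether generality fails are listed in \cite[\S2]{GLT}, and each is defined
by a class $v$ with $0<\delta_L(v)\leq2a-7$. So these results apply to $(S,L)$.

For $12\leq a\leq18$, a general three-dimensional linear section of the Mukai
variety containing $S$ is smooth along $S$ because $S$ is smooth, and elsewhere by
Bertini's theorem. For $X_{10}$ we take the double cover of $V_5$ branched along
$S$.
\end{proof}

\begin{prop}\label{type}
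Let $F$ be in the list and let $p\geq1$. Let $M$ be ample, with $M^2=\mu$, and let
$N=\langle M,A\rangle$ be an isolated plane of discriminant $\Delta$. Put
$L=M-pA$ and $C_F=rL-A$. Assume that $L^2=a$, that $x=L\cdot M>0$, and that
\begin{enumerate}
\item $\Delta>2\mu$, and $\Delta>2(L+jA)^2+1$ for $0\leq j<p$;
\item $C_F^2\geq-2$ and $L\cdot C_F>0$.
\end{enumerate}
Then there is a block with polarization $M$, normal class $A$, lattice $N$,
degree $a/r+p(a+x+\mu)$ and Euler characteristic $\chi(F)-C_F^2$.
\end{prop}
\begin{proof}
The classes $L+jA$, $0\leq j\leq p$, lie in the positive cone, and any two
consecutive ones form a basis of $N$. Starting from $M$, Lemma \ref{step} shows
successively that they are all ample. Applied to $(L,C_F)$, it gives a smooth
connected curve in $|C_F|$. By \eqref{delta}, Lemma \ref{fano} applies to $L$. We
conclude by Lemma \ref{blow}.
\end{proof}
We say that this block has \emph{type} $(F,p,x)$.

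\begin{rem}\label{exist}
Every even lattice $\Lambda$ of signature $(1,\rho-1)$ with $\rho\leq10$ is the
Picard lattice of a K3 surface \cite[Cor.~2.9]{Mo}. Each lattice below has a basis
vector $M$ with $M^2>0$ lying in an isolated plane of discriminant greater than
$2M^2$. So no root is orthogonal to $M$. After applying reflections and a sign, we
may and do assume that $M$ is ample.
\end{rem}

\section{Calabi--Yau threefolds from lattices of rank $2$}
We begin with degree $11$. The same argument gives degrees $7$ and $10$, where
examples are known from \cite{MK,Kan}. From now on we say that $d$ is
\emph{realized} if there is a simply connected Calabi--Yau threefold with Picard
group $\ZZ$ and degree $d$.

\begin{prop}\label{small}
The degrees $7$, $10$ and $11$ are realized.
\end{prop}
\begin{proof}
Let $F$ be $Q$, $V_4$ or $X_6$ respectively. Let $\Lambda=\langle M,G\rangle$
with $M^2=a$, $M\cdot G=7$ and $G^2=2$. Its discriminant is $49-2a>2a+1$, so $G$
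is ample by Lemma \ref{step}. Lemmas \ref{bundle} and \ref{fano} give blocks with
polarization $M$, of degrees $a/2+2$ and $a/r$. The sum of their normal classes is
$C=(r+2)M-G$. We have $M\cdot C>0$ and $C^2=82$, $74$ or $14$. By Lemma
\ref{step}, $|C|$ contains a smooth connected curve, so Proposition \ref{glue}
applies.
\end{proof}

\begin{thm}\label{two}
The degrees in Table \ref{t2} of the Appendix are realized.
\end{thm}
\begin{proof}
A row of the table specifies integers $p,x$ and two Fano types $F,F'$, with
invariants $(a,r)$ and $(\mu,r')$. Let $\Lambda=\langle M,A\rangle$, where
\[
M^2=\mu,\qquad M\cdot A=(\mu-x)/p,\qquad A^2=(a+\mu-2x)/p^2 .
\]
In each row this is an even lattice, of discriminant $\Delta=(x^2-a\mu)/p^2$. The
class $L=M-pA$ has $L^2=a$ and $L\cdot M=x$. Put $C_F=rL-A$ and $C=A+r'M$. The
table gives $\Delta$, $C_F^2$ and $C^2$. In each row $C_F^2\geq-2$, $C^2\geq-2$,
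and $\Delta>2(L+jA)^2+1$ for $0\leq j\leq p$. Moreover,
\[
L\cdot C_F=ra-(x-a)/p>0,\qquad M\cdot C=r'\mu-(x-\mu)/p>0 .
\]
So Proposition \ref{type} gives a block of type $(F,p,x)$, Lemma \ref{fano} gives
a block $(F',h)$ with polarization $M$, and Lemma \ref{step} gives a smooth
connected curve in $|C|$. Proposition \ref{glue} yields a threefold with
\[
H^3=\frac ar+\frac\mu{r'}+p(a+x+\mu),\qquad
\chi=\chi(F)+\chi(F')-C_F^2-C^2-48 .\qedhere
\]
\end{proof}

\section{Lattices of higher rank}
Thirty degrees between $16$ and $126$ are missing from Table \ref{t2}. For $26$
of them we glue two blown-up Fano threefolds.

\begin{thm}\label{three}
The degrees in Table \ref{t3} of the Appendix are realized.
\end{thm}
\begin{proof}
A row specifies integers $\mu,x_1,x_2,t$ and Fano types $F_1,F_2$, with invariants
$(a_i,r_i)$. Let $\Lambda=\langle M,A_1,A_2\rangle$, where
\[
M^2=\mu,\quad M\cdot A_i=\mu-x_i,\quad A_i^2=a_i+\mu-2x_i,\quad A_1\cdot A_2=t .
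\]
Put $C=A_1+A_2$. The planes $\langle M,A_i\rangle$ have discriminants
$\Delta_i=x_i^2-a_i\mu$. Let $\Delta_0$ be the discriminant of
$\langle M,C\rangle$. The determinant $D$ of $\Lambda$ is given by
\[
\mu D=\Delta_1\Delta_2-\bigl(t\mu-(\mu-x_1)(\mu-x_2)\bigr)^2 .
\]
In each row $D>2\Delta_1$ and $D>2\Delta_2$. So $\Lambda$ has signature $(1,2)$,
and the planes $\langle M,A_i\rangle$ are isolated by \eqref{det}. In each row we
also have
\[
\Delta_i>2\mu>2a_i+1,\quad (r_i+1)^2a_i-2(r_i+1)x_i+\mu\geq-2,\quad
x_i<(r_i+1)a_i .
\]
These give the conditions of Proposition \ref{type} for $p=1$, so we obtain blocks
of types $(F_i,1,x_i)$. Their degrees add up to
$d=2\mu+\sum_i(a_i/r_i+a_i+x_i)$. By Proposition \ref{glue} it remains to find a
smooth connected curve in $|C|$.

In the rows where $\Delta_0$ is displayed, $C^2=-2$, $M\cdot C>0$ and
$D>2\Delta_0$. So Lemma \ref{step} applies to $(M,C)$.

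In the rows marked $*$ we have $A_i^2\geq-2$, $M\cdot A_i>0$ and $t\geq2$. By Lemma
\ref{step}, $A_1$ and $A_2$ are classes of irreducible curves. Since
$C\cdot A_i=A_i^2+t\geq0$, the primitive class $C$ is nef. The system $|C|$ has a
reduced member with two components, so it is not of the form $|kE|+\Gamma$ with
$k\geq2$. Hence it has a smooth connected member.
\end{proof}

The last four degrees use the $\PP^1$-bundles of Lemma \ref{bundle}.

\begin{prop}\label{fifty}
The degrees $51$ and $55$ are realized.
\end{prop}
\begin{proof}
Let $\Lambda$ have basis $M,G,A$ and Gram matrix
\[
\begin{pmatrix}12&7&-4\\7&2&-3\\-4&-3&-10\end{pmatrix},\qquad\text{resp.}\qquad
\begin{pmatrix}10&7&-4\\7&2&-3\\-4&-3&-6\end{pmatrix}.
\]
The determinant is $278$ (resp.~$220$). The class $C=2M-G+A$ has $G\cdot C=9$ and
$C^2=2$ (resp.~$-2$). The planes $\langle M,G\rangle$, $\langle M,A\rangle$,
$\langle G,C\rangle$ have discriminants $25,136,77$ (resp.~$29,76,85$), so they
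are isolated. By Lemma \ref{step}, $G$ is ample and $|C|$ contains a smooth
connected curve.

Lemma \ref{bundle} gives a block of degree $8$ (resp.~$7$) with normal class
$2M-G$. Proposition \ref{type} gives a block with normal class $A$, of type
$(V_5,1,16)$ (resp.~$(X_{12},1,14)$); here $C_F^2=6$ (resp.~$2$). Its degree is
$43$ (resp.~$48$). We conclude by Proposition \ref{glue}.
\end{proof}

\begin{lemm}\label{sixtyone}
Let $M$ be ample, and let $P=\langle M,A,G\rangle$ be an isolated sublattice with
\[
M^2=22,\quad M\cdot A=3,\quad A^2=-4,\quad M\cdot G=11,\quad A\cdot G=4,\quad
G^2=2 .
\]
Then there is a block of degree $61$ with polarization $M$, normal class $A$ and
lattice $P$.
\end{lemm}
\begin{proof}
Put $L=M-A$ and $\Gamma=2L-G-A$. Then $L^2=12$, $L\cdot M=19$, $L\cdot G=7$,
$\Gamma^2=-2$ and $G\cdot\Gamma=8$. The planes $\langle M,L\rangle$,
$\langle L,G\rangle$, $\langle G,\Gamma\rangle$ have discriminants $97,25,68$.
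Since $\det P=202$, they are isolated. By Lemma \ref{step}, $L$ and $G$ are ample
and $\Gamma$ is a smooth rational curve. Lemma \ref{bundle} gives a block of degree
$8$ with polarization $L$. Blowing up $\Gamma$ as in Lemma \ref{blow}, with $p=1$,
we obtain a block of degree $8+12+19+22=61$.
\end{proof}

\begin{prop}\label{last}
The degrees $117$ and $122$ are realized.
\end{prop}
\begin{proof}
Let $\Lambda$ have basis $M,A_1,A_2,G_1$ (resp.~$M,A_1,A_2,G_1,G_2$) and Gram
matrix
\[
\begin{pmatrix}22&3&3&11\\3&-4&4&4\\3&4&-6&-1\\11&4&-1&2\end{pmatrix},
\qquad\text{resp.}\qquad
\begin{pmatrix}22&3&3&11&11\\3&-4&3&4&0\\3&3&-4&0&4\\11&4&0&2&6\\
11&0&4&6&2\end{pmatrix}.
\]
The leading principal minors are
\[
22,\ -97,\ 338,\ -683,\qquad\text{resp.}\qquad 22,\ -97,\ 280,\ -583,\ 1176 .
\]
They alternate in sign and more than double at each step. So $\Lambda$ has
signature $(1,\rho-1)$, and the sublattices spanned by initial segments of the
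basis are isolated.

The class $C=A_1+A_2$ has $C^2=-2$ and $M\cdot C=6$. The planes
$\langle M,C\rangle$ and $\langle M,A_2\rangle$ have discriminants $80$ and $141$
(resp.~$80$ and $97$). They are isolated in $\langle M,A_1,A_2\rangle$, hence in
$\Lambda$. By Lemma \ref{step}, $C$ is a smooth rational curve. The sublattice
$\langle M,A_1,G_1\rangle$ has determinant $202$, so it is isolated in
$\langle M,A_1,A_2,G_1\rangle$, hence in $\Lambda$. Lemma \ref{sixtyone} gives a
block of degree $61$ with normal class $A_1$.

In the first case Proposition \ref{type} gives a block of type $(V_5,1,19)$ and
degree $56$ with normal class $A_2$; here $C_F^2=-2$. In the second case the matrix
is invariant under exchanging the indices $1$ and $2$, so there is a second block
of degree $61$, with normal class $A_2$. Proposition \ref{glue} gives the degrees
$61+56$ and $61+61$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
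The degrees $d\leq15$ are given by Proposition \ref{small} and the classical
examples recalled in the Introduction. Tables \ref{t2} and \ref{t3} contain $192$,
$296$, $436$, $624$ and every $16\leq d\leq126$ other than $51$, $55$, $117$ and
$122$. So the theorem follows from Theorems \ref{two} and \ref{three} and
Propositions \ref{fifty} and \ref{last}.
\end{proof}

\section{Appendix}
Table \ref{t2} contains the data for Theorem \ref{two}. In a row covering several
degrees we give the smallest value of $\Delta$. The last row gives the degrees
$192$, $296$, $436$ and $624$.

{\small
\begin{longtable}{|c|c|c|c|c|c|c|}
\caption{}\label{t2}\\\hline
$d$&$F,F'$&$p$&$x$&$\Delta$&$C_F^2$&$C^2$\\\hline\hline
16--20&$\PP^3,\PP^3$&1&$d-10$&20&$104-10x$&$104-10x$\\
21--23&$\PP^3,Q$&1&$d-13$&40&$106-10x$&$100-8x$\\
24--29&$Q,Q$&1&$d-16$&28&$102-8x$&$102-8x$\\
30--33&$Q,V_4$&1&$d-20$&52&$104-8x$&$78-6x$\\
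34--36&$Q,V_5$&1&$d-23$&61&$106-8x$&$96-6x$\\
37&$V_4,V_4$&1&13&105&2&2\\
38--41&$V_4,V_5$&1&$d-27$&41&$82-6x$&$98-6x$\\
42--47&$V_5,V_5$&1&$d-30$&44&$100-6x$&$100-6x$\\
48--50&$V_4,X_{12}$&1&$d-36$&48&$84-6x$&$56-4x$\\
52--54&$V_5,X_{12}$&1&$d-39$&49&$102-6x$&$58-4x$\\
57--60&$V_5,X_{14}$&1&$d-43$&56&$104-6x$&$66-4x$\\
61--65&$V_5,X_{16}$&1&$d-47$&36&$106-6x$&$74-4x$\\
66--69&$V_5,X_{18}$&1&$d-51$&45&$108-6x$&$82-4x$\\
71&$X_{10},X_{18}$&1&15&45&$-2$&22\\
72--74&$X_{14},X_{14}$&1&$d-56$&60&$70-4x$&$70-4x$\\
76&$X_{12},X_{18}$&1&16&40&2&20\\
77--78&$X_{14},X_{16}$&1&$d-60$&65&$72-4x$&$78-4x$\\
82--84&$X_{16},X_{16}$&1&$d-64$&68&$80-4x$&$80-4x$\\
87--89&$X_{16},X_{18}$&1&$d-68$&73&$82-4x$&$88-4x$\\
92--95&$X_{18},X_{18}$&1&$d-72$&76&$90-4x$&$90-4x$\\\hline
56&$Q,Q$&2&14&40&26&26\\
79&$Q,V_5$&2&20&85&6&14\\
80&$V_4,V_4$&2&20&84&2&2\\
86&$V_5,V_5$&2&18&56&20&20\\
91&$V_5,X_{10}$&2&18&56&20&$-2$\\
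96&$X_{10},X_{10}$&2&18&56&$-2$&$-2$\\
100&$Q,X_{14}$&2&22&100&0&0\\
102&$V_5,V_5$&2&26&144&0&0\\
107&$V_5,X_{14}$&2&20&65&16&4\\
108&$V_4,X_{16}$&2&20&68&4&8\\
112&$X_{12},X_{12}$&2&20&64&0&0\\
115&$V_5,X_{14}$&2&24&109&6&$-2$\\
123&$V_5,X_{18}$&2&22&76&12&10\\\hline
$2p^3+66p+44$&$X_{22},X_{22}$&2--5&$2p^2+22$&104&$18-4p$&$18-4p$\\\hline
\end{longtable}}

Table \ref{t3} contains the data for Theorem \ref{three}.

{\small
\begin{longtable}{|c|c|c|c|c|c|c|c|c|}
\caption{}\label{t3}\\\hline
$d$&$\mu$&$F_1,x_1$&$F_2,x_2$&$t$&$\Delta_1$&$\Delta_2$&$\Delta_0$&$D$\\\hline\hline
70&18&$\PP^3,12$&$\PP^3,12$&2&72&72&$*$&288\\
75&18&$\PP^3,12$&$Q,14$&2&72&88&136&344\\
81&16&$Q,14$&$V_4,15$&5&100&97&41&226\\
85&18&$Q,14$&$V_4,15$&3&88&81&85&298\\
90&18&$V_4,15$&$V_4,15$&3&81&81&72&252\\
97&28&$\PP^3,13$&$Q,15$&7&57&57&$*$&116\\
98&26&$Q,15$&$Q,15$&5&69&69&$*$&180\\
99&22&$Q,15$&$V_5,17$&2&93&69&$*$&288\\
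101&22&$Q,15$&$V_5,19$&3&93&141&144&504\\
103&20&$V_5,16$&$V_5,17$&2&56&89&89&210\\
104&20&$V_5,17$&$V_5,17$&3&89&89&76&266\\
105&20&$V_5,17$&$V_5,18$&4&89&124&65&278\\
106&20&$V_5,18$&$V_5,18$&5&124&124&56&308\\
109&22&$V_5,17$&$V_5,18$&2&69&104&125&300\\
110&22&$V_5,18$&$V_5,18$&3&104&104&108&378\\
111&22&$V_5,18$&$V_5,19$&4&104&141&93&404\\
113&24&$V_5,17$&$V_5,18$&2&49&84&$*$&170\\
114&24&$V_5,18$&$V_5,18$&2&84&84&$*$&288\\
116&24&$V_5,19$&$V_5,19$&3&121&121&148&518\\
118&26&$V_5,18$&$V_5,18$&2&64&64&$*$&152\\
119&26&$V_5,18$&$V_5,19$&2&64&101&$*$&248\\
120&26&$V_5,19$&$V_5,19$&2&101&101&$*$&392\\
121&22&$Q,15$&$X_{16},22$&3&93&132&93&360\\
124&28&$V_5,19$&$V_5,19$&3&81&81&$*$&234\\
125&28&$V_5,19$&$V_5,20$&3&81&120&$*$&342\\
126&28&$V_5,20$&$V_5,20$&2&120&120&$*$&512\\\hline
\end{longtable}}

\end{document}
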